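\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\B}{{\mathscr B}}
\newcommand{\HH}{{\mathscr H}}
\newcommand{\W}{{\mathscr W}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hex}{\mathrm{hex}}
\newcommand{\pr}{\mathrm{pr}}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{Modular Symbols for Siegel Cusp Forms of Genus Two}
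\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a subgroup of finite index in $Sp_4(\Z)$. Symplectic
modular symbols describe $H^4(\Gamma)$, whereas holomorphic Siegel cusp
forms contribute to $H^3(\Gamma)$. We extend Manin's theory to this
degree. We present $H^3$ by explicit symbols and relations, and compute
the Hecke operators on it by a euclidean algorithm whose termination we
prove. We also prove an Eichler--Shimura theorem: a cusp form of weight
at least three is determined by finitely many critical values of triple
Dirichlet series, and these values satisfy a five-term and a ten-term
relation.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

\subsection{}
Manin's theory of modular symbols \cite{manin} rests on three properties
of the geodesic from $0$ to $i\infty$. Its translates generate the
homology of any modular curve relative to the cusps, subject only to a
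two-term and a three-term relation. Continued fractions express its Hecke
images in terms of these generators. Finally, the integrals of a cusp
form over the translates are critical values of Dirichlet series, and
they determine the form.

Ash and Rudolph \cite{ar} extended the generators and the algorithm to
$SL_n$, and Gunnells \cite{gunnells} extended them to $Sp_{2n}$. These
results concern the top degree of cohomology. For $Sp_4(\Z)$ that degree
is $4$, while holomorphic Siegel cusp forms of weight at least three
appear in degree $3$. Gunnells regarded his algorithm as a first step
toward one that would compute Hecke operators on $H^3$
\cite[\S1.6]{gunnells}.

\subsection{}\label{results}
In this paper we carry all three parts of Manin's theory over to $H^3$.
The role of the geodesic is taken by the cone
\begin{equation}\label{cone}
\Sigma=\left\{\,i\begin{pmatrix}t_1+t_3&t_3\\ t_3&t_2+t_3\end{pmatrix}
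\Bigm| t_1,t_2,t_3>0\right\}
\end{equation}
in the Siegel upper half-space. Its three faces are unimodular symbols in
the sense of \cite{gunnells}.

Let $c_1,\dots,c_4$ be a basis of $\Z^4$ with
$\langle c_i,c_{i+1}\rangle=1$ and $\langle c_i,c_j\rangle=0$ for
$|i-j|>1$, adapted to $\Sigma$ as in \S\ref{cones}. Let $T_i$ be the
transvection $x\mapsto x+\langle c_i,x\rangle c_i$, and put
\begin{align*}
R_5&=1-T_1+T_1T_2-T_1T_2T_3+T_1T_2T_3T_4,\\
R_{10}&=1-T_2+T_2T_1+T_2T_3-T_2T_1T_3-T_2T_3T_4+T_2T_1T_3T_2\\
&\qquad+T_2T_1T_3T_4-T_2T_1T_3T_2T_4+T_2T_1T_3T_2T_4T_3 .
\end{align*}
We show that the translates of $\Sigma$ generate the third homology
relative to the boundary and to the locus of products of elliptic curves,
and that all relations among them follow from $R_5$, $R_{10}$, and the
symmetries of $\Sigma$ (Theorem \ref{th1}). For $\Gamma$ torsion-free of
index $N$ in $Sp_4(\Z)$, and any coefficient module $M$, this presents
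$H^3(\Gamma;M)$ as an explicit subquotient of $M^{N/12}$ (Corollary
\ref{presentation}). Torsion coefficients are allowed.

We then compute the Hecke operators in this presentation (Theorems
\ref{th2} and \ref{th3}). Apart from the algorithm of \cite{gunnells},
the computation uses only division with remainder.

\subsection{}
Next let $F=\sum a(n,r,m)e^{2\pi i(nz_{11}+rz_{12}+mz_{22})}$ be a Siegel
cusp form, scalar or vector-valued. Its integrals over $\Sigma$ are values
of
\begin{equation}\label{dirichlet}
L(F;s_1,s_2,s_3)=\sum\frac{a(n,r,m)}{n^{s_1}\,m^{s_2}\,(n+r+m)^{s_3}}
\end{equation}
at integer points. We assemble them into a period polynomial, show that
it is annihilated by $R_5$ and $R_{10}$, and identify the space of all
solutions of the period relations in cohomological terms (Theorem
\ref{th4}). In particular the periods determine $F$. For example, a cusp
form of weight $3$ on $\Gamma$ vanishes as soon as $L(F|\gamma;1,1,1)=0$
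for all $\gamma\in\Gamma\backslash Sp_4(\Z)$.

\subsection{}
The reason for these results is that the complement of the product locus
is the moduli space of curves of genus two. Degree $3$ is the top degree
for that space, and so behaves as top degrees do. The cone $\Sigma$ is the
set of curves with six real branch points, and $R_5$ and $R_{10}$ record
the ways of shuffling branch points past each other.

This argument is special to genus two, and we do not treat the cuspidal
cohomology of $Sp_{2n}$ for $n>2$. We also prove no bound on the running
time of the algorithm, and we have not implemented it.

\subsection{Related work}
MacPherson and McConnell \cite{mm} constructed a cell complex that
computes $H^*(\Gamma)$, and Galt and McConnell \cite{galt} outline a Hecke
algorithm for $Sp_4$ based on the well-tempered complex. What is new here,
as far as we know, is a calculus of symbols for $H^3$, with its complete
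set of relations, its euclidean algorithm, and its period theory.

The three-term relation given by the faces of $\Sigma$ is known. It occurs
in the presentations of the Steinberg module by T\'oth \cite{toth} and by
Br\"uck, Patzt, and Sroka \cite{bps}, and corresponds to the hexagonal
cell of \cite{mm}. In particular, exactness at $F_0$ in Theorem \ref{th1}
is the genus two case of \cite[Theorem B]{bps}. To reach $H^3$ one needs
the relations among these relations. Pal \cite{pal} resolves the Steinberg
module in all degrees, using rational rather than unimodular symbols. The
induction on a coordinate in \S\ref{reduction} is modeled on \cite{cp} and
\cite{bps}.

The comparison with curves of genus two has often been used to compute
cohomology, for instance in \cite{lw} and \cite{fvdg}. The cell
decomposition in \S\ref{theproof} is due to Fox and Neuwirth \cite{fn}; for
its connection with shuffles see \cite{etw}. Broaddus \cite{broaddus}
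proved that the dualizing module of a mapping class group is cyclic.

\section{Unimodular symbols}\label{review}
In this section we fix notation and interpret the relations among
unimodular symbols geometrically.

\subsection{}\label{farey}
A \emph{line} in a lattice is a direct summand of rank one. We denote it
by either of its generators. If $N$ is a lattice of rank two, its
\emph{Farey complex} has the lines as vertices, the bases $\{a,b\}$ as
edges, and the triples $\{a,b,a+b\}$ as triangles. Let $C_*(N)$ be its
oriented chain complex, and let $\St(N)$ be the group of divisors of degree
zero on the set of lines. The Farey complex is contractible, so
\begin{equation}\label{manin}
0\longrightarrow C_2(N)\longrightarrow C_1(N)\longrightarrow\St(N)
\longrightarrow0,\qquad [a,b]\longmapsto (b)-(a),
\end{equation}
is exact. Preimages can be computed: continued fractions join any two
lines by a path, and a cycle bounds the triangles that it encloses.

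\subsection{}
Let $\Lambda=\Z^4$ with its unimodular alternating form, and let
$G=Sp_4(\Z)$. A \emph{unimodular plane} is a subgroup $U\subset\Lambda$
with a basis $a,b$ such that $\langle a,b\rangle=1$. Then
$\Lambda=U\oplus U^\perp$, and we call $\{U,U^\perp\}$ a \emph{splitting}.
Put
\[
F_0=\bigoplus C_1(U)\otimes C_1(U^\perp),\qquad
P=\bigoplus\St(U)\otimes\St(U^\perp).
\]
The sums are over splittings, with the convention that interchanging the
two factors changes the sign. Thus $F_0$ is generated by \emph{unimodular
symbols} $[a,b|c,d]=[a,b]\otimes[c,d]$, with
\[
[a,b|c,d]=-[b,a|c,d]=-[c,d|a,b],
\]
and $F_0$ maps onto $P$.

The Tits building $\B$ is the incidence graph of lines and Lagrangian
summands of $\Lambda$. The Steinberg module is $\St=H_1(\B;\Z)$, and
$GSp_4(\Q)$ acts on it. Send $(v)\otimes(v')$ to the path from $v$ to $v'$
through the Lagrangian that they span. This defines
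$\epsilon\colon P\to\St$. The image of $[a,b|c,d]$ is the apartment that
visits $a,c,b,d$ in this order. By \cite[Theorem 4.11]{gunnells}, the map
$F_0\to\St$ is onto, and there is an algorithm that finds a preimage of any
apartment. We put
\[
Q=\ker(\epsilon\colon P\to\St).
\]

Let $z\in P$, and let $w$ be a line in a unimodular plane $U$. Write the
$\{U,U^\perp\}$-component of $z$ in $\St(U)\otimes\St(U^\perp)$, and let
$z_{w,U}\in\St(U^\perp)$ be the coefficient of $(w)$. The projection
identifies $U^\perp$ with $w^\perp/w$. Reading off the coefficients in
$\epsilon(z)$ of the edges of $\B$ at $w$, we obtain the following.

\begin{lemma}\label{residue}
If $z\in Q$, then for every line $w$ the images of the $z_{w,U}$ in
$\St(w^\perp/w)$ have sum zero.\qed
\end{lemma}

\subsection{}\label{bm}
We regard the Siegel space $X$ as the set of complex structures $J$ on
$\Lambda_\R$ for which $\langle x,Jy\rangle$ is symmetric and positive
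definite. Let $D\subset X$ be the set of $J$ preserving some $U_\R$, where
$U$ is a unimodular plane. A product of two elliptic curves with its
principal polarization decomposes in only one way. Hence $D$ is a closed
submanifold with one component for each splitting, and each component is
a product of two hyperbolic planes. Put $Y=X\setminus D$.

Suppose a torsion-free subgroup $\Gamma_0\subset G$ of finite index acts
freely and properly on a manifold $Z$. We write
\[
\HH_j(Z)=H_j^{BM}(\Gamma_0\backslash Z;\Z\Gamma_0)
\]
for Borel--Moore homology with coefficients in the regular local system.
By Shapiro's lemma this is unchanged when $\Gamma_0$ is made smaller, so a
larger subgroup of $G$ acting on $Z$ acts on $\HH_j(Z)$. A closed oriented
submanifold of $Z$ has a class in $\HH_*(Z)$ if it maps properly to
$\Gamma_0\backslash Z$. An example is the \emph{flat} of $[a,b|c,d]$, the
product in $D$ of the geodesics from $a$ to $b$ and from $c$ to $d$.

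\begin{proposition}\label{Q}
We have $\HH_j(Y)=0$ for $j\le2$. The boundary map
$\HH_3(Y)\to\HH_2(D)=P$ is an isomorphism onto $Q$.
\end{proposition}

\begin{proof}
If $\bar X$ is the Borel--Serre bordification, then
$\HH_j(X)=H_j(\bar X,\partial\bar X)$. By \cite{bs} this is $\St$ for $j=2$
and zero otherwise, and the class of a flat is its apartment \cite{ash}.
The same result for $SL_2\times SL_2$ shows that $\HH_j(D)$ is $P$ for
$j=2$ and zero otherwise. Thus $\HH_2(D)\to\HH_2(X)$ is the surjection
$\epsilon$. Now apply the exact sequence
\[
\cdots\to\HH_j(D)\to\HH_j(X)\to\HH_j(Y)\to\HH_{j-1}(D)\to\cdots.
\qedhere
\]
\end{proof}

\section{Hexagons and their relations}\label{relations}
We now define the symbols for $H^3$ and list their relations. In
\S\S\ref{cones}--\ref{theproof} we prove that the list is complete.

\subsection{}\label{chains}
A \emph{chain} is a basis $c=(c_1,c_2,c_3,c_4)$ of $\Lambda$ with
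$\langle c_i,c_{i+1}\rangle=1$ and $\langle c_i,c_j\rangle=0$ for
$|i-j|>1$. The group $G$ acts simply transitively on chains. Put
\[
c_5=-c_1-c_3,\qquad c_6=-c_2-c_4 .
\]
Then $\langle c_i,c_{i+1}\rangle=1$ for all $i$ modulo $6$, and vectors
that are not cyclically adjacent are orthogonal. We call the sequence of
lines $c_1,\dots,c_6$ a \emph{hexagon}. It determines $c$ up to sign. Any
rotation or reversal of a hexagon is a hexagon, because
$(c_2,c_3,c_4,c_5)$ and $(c_4,-c_3,c_2,-c_1)$ are chains.

\begin{definition}\label{symbols}
Let $F_1^\hex$ be the abelian group generated by symbols
$\{c\}=\{c_1,\dots,c_6\}$, one for each hexagon, subject to
\[
\{c_2,\dots,c_6,c_1\}=-\{c_1,\dots,c_6\},\qquad
\{c_6,\dots,c_1\}=\{c_1,\dots,c_6\}.
\]
Let $F_1^\pr=\bigoplus_U C_2(U)\otimes C_1(U^\perp)$, summed over
unimodular planes. We write its generators as $[a,b,e|c,d]$ and call them
\emph{prisms}. Put $F_1=F_1^\hex\oplus F_1^\pr$, and define
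$\partial\colon F_1\to F_0$ by
\begin{align*}
\partial\{c_1,\dots,c_6\}&=[c_1,c_2|c_4,c_5]+[c_3,c_4|c_6,c_1]
+[c_5,c_6|c_2,c_3],\\
\partial[a,b,e|c,d]&=[a,b|c,d]+[b,e|c,d]+[e,a|c,d].
\end{align*}
\end{definition}

The first formula is compatible with the sign rules. Let $h(c)$ be the
image of $\partial\{c\}$ in $P$. It is nonzero, since its three terms belong
to different splittings. Hence $F_1^\hex$ is free abelian on the hexagons
taken up to rotation and reversal.

Moreover $h(c)\in Q$. Indeed, the three apartments visit $c_1c_4c_2c_5$,
$c_3c_6c_4c_1$, and $c_5c_2c_6c_3$. The path between $c_i$ and $c_{i+3}$ is
traversed once in each direction. What remains are two closed paths,
through $c_5c_1c_3$ and $c_4c_2c_6$, and each lies in the star of a single
Lagrangian.

\subsection{}\label{list}
We describe three families of elements of $F_1$, writing $\alpha\sim\beta$
for the element $\alpha-\beta$. First, for triangles $\tau$ in $U$ and
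$\tau'$ in $U^\perp$,
\begin{equation}\label{square}
[\tau|\partial\tau']\sim-[\tau'|\partial\tau].
\end{equation}

For the other two, let $(a,b,c,d)$ be a chain, and put $p=a+c$, $q=b+d$.
With $e=a+b$, $f=a+b+c$, $g=a+b+c+d$, and $r=a+b+d$, the \emph{five-term
relation} is
\begin{equation}\label{five}
\begin{aligned}
&\{a,b,c,d,p,q\}-\{a,e,c,d,p,r\}+\{b,e,f,d,p,r\}\\
&\qquad-\{b,c,f,g,p,r\}+\{b,c,d,g,q,r\}\\
&\sim[a,b,e|d,p]+[f,d,g|r,b]+[a,q,r|c,d]\\
&\qquad+[p,q,g|b,c]+[e,c,f|p,r].
\end{aligned}
\end{equation}
With $x=a-b$, $y=b+c$, $z=b+c+d$, $m=a-y$, $n=a-z$, $t=a+d$, and $u=a-q$,
the \emph{ten-term relation} is
\begin{equation}\label{ten}
\begin{aligned}
&\{a,b,c,d,p,q\}-\{x,b,y,d,p,q\}+\{x,a,y,d,p,t\}\\
&\qquad+\{x,c,y,z,p,q\}-\{x,m,y,z,p,t\}-\{x,c,d,z,u,q\}\\
&\qquad+\{c,m,a,z,p,t\}+\{x,m,d,z,u,t\}-\{c,m,n,z,u,t\}\\
&\qquad+\{c,d,n,a,u,t\}\\
&\sim[a,b,x|d,p]+[a,q,u|c,d]+[c,b,y|p,q]+[d,y,z|q,x]\\
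&\qquad+[d,y,z|x,t]+[y,a,m|p,t]+[x,c,m|z,p]\\
&\qquad+[x,c,m|u,z]+[a,z,n|t,c]+[d,m,n|u,t].
\end{aligned}
\end{equation}

All these elements lie in $\ker\partial$. For \eqref{square} this is the
sign rule in $F_0$. In \eqref{five} and \eqref{ten} the boundaries of the
two sides consist of the same $15$, respectively $30$, unimodular symbols.
For instance, the first, second, and fifth hexagons in \eqref{five}
contribute
\[
[c,d|q,a]-[c,d|r,a]+[q,r|c,d]=\partial[a,q,r|c,d].
\]
Let $F_2$ be the free abelian group on the elements
\eqref{square}--\eqref{ten}.

The left-hand sides follow a simple rule. Let \emph{move $i$} apply to a
chain the transvection in its $i$th vector, so that $c_{i-1}$ becomes
$c_{i-1}-c_i$ and $c_{i+1}$ becomes $c_{i+1}+c_i$. The hexagons in
\eqref{five} and \eqref{ten} are obtained from the first one by the
sequences of moves
\begin{equation}\label{words}
\begin{gathered}
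\varnothing,\ 1,\ 12,\ 123,\ 1234;\\
\varnothing,\ 2,\ 21,\ 23,\ 213,\ 234,\ 2132,\ 2134,\ 21324,\ 213243,
\end{gathered}
\end{equation}
read from left to right, and the sign is the parity of the number of
moves. The moves $i_1\cdots i_k$ take a chain to its image under
$T_{i_1}\cdots T_{i_k}$, where the $T_i$ are the transvections of the
initial chain. So the left-hand sides are $R_5$ and $R_{10}$ applied to the
first hexagon.

\begin{example}
In genus one a chain is a basis $(a,b)$ with $\langle a,b\rangle=1$. The
moves $\varnothing,1,12$ give
\[
[a,b]-[a,a+b]+[b,a+b],
\]
which is Manin's three-term relation.
\end{example}

\begin{theorem}\label{th1}
The map $h\colon F_1^\hex\to Q$ is onto, and its kernel is generated by the
left-hand sides of \eqref{five} and \eqref{ten}. Consequently
\[
F_2\longrightarrow F_1\xrightarrow{\ \partial\ }F_0\longrightarrow\St
\longrightarrow0
\]
is an exact sequence of $G$-modules.
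\end{theorem}

\subsection{}\label{cones}
We begin the proof by attaching a cone to a chain $c$. Let $L$ and $L'$ be
the complementary Lagrangians spanned by $c_1,c_3$ and by $c_2,c_4$. Let
$X_c\subset X$ be the set of $J$ that interchange $L_\R$ and $L'_\R$. The
form $b_J(x,y)=\langle x,Jy\rangle$ identifies $X_c$ with the space of
positive definite forms on $L_\R$. This is a totally geodesic product of a
line and a hyperbolic plane. Put
\[
\Sigma(c)=\{J\in X_c\mid b_J(c_1,c_3)<0,\ b_J(c_3,c_5)<0,\
b_J(c_5,c_1)<0\}.
\]
Let $\rho\in G$ be the element with $\rho c_i=c_{i+1}$.

\begin{lemma}\label{conelemma}
The cone $\Sigma(c)$ is the unique component of $X_c\cap Y$ that is stable
under $\rho^2$. With a suitable orientation, its class in $\HH_3(Y)=Q$ is
$h(c)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the involution of $\Lambda$ equal to $1$ on $L$ and to $-1$
on $L'$. It anticommutes with every $J\in X_c$. If such a $J$ preserves
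$U_\R$, it also preserves $\sigma U_\R$, so $\sigma U$ is $U$ or $U^\perp$.
Since $\sigma\equiv1\bmod2$, we have $\sigma U=U$. As $U$ is a summand,
$U=(U\cap L)\oplus(U\cap L')$, and likewise for $U^\perp$. Hence $b_J$ is
diagonal in a basis of $L$. Conversely, such a basis and its dual basis in
$L'$ give a splitting preserved by $J$.

Thus $X_c\cap D$ is the union of the cones over the edges of the Farey
tessellation for $L$, and the components of $X_c\cap Y$ are the cones over
its triangles. The element $\rho^2$ permutes $c_1,c_3,c_5$ cyclically. It
rotates the hyperbolic plane about the center of the triangle with these
vertices, and so preserves no other triangle. The cone over this triangle
is $\Sigma(c)$.

The faces of $\Sigma(c)$ are the flats of the three symbols in
$\partial\{c\}$. Ideal triangles are thin, so $\Sigma(c)$ lies within
bounded distance of these flats, and its closure maps properly to
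$\Gamma_0\backslash X$. It therefore has a class in $\HH_3(Y)$, whose
boundary is a signed sum of the three symbols. This sum lies in $Q$. Any
two of the three apartments share an edge that is not in the third, so the
sum is $\pm h(c)$.
\end{proof}

\subsection{}\label{curves}
Let $E$ be the space of five-element subsets $S\subset\C$ with
$\sum_{s\in S}s=0$ and $\sum_{s\in S}|s|^2=1$. Let $C_S$ be the curve
$y^2=\prod_{s\in S}(x-s)$ of genus two. The group $H_1(C_S;\F_2)$ is the
group of even subsets of $S$, and half the cardinality is a quadratic form
on it of Arf invariant one. This form depends only on the curve and the
Weierstrass point $\infty$. The six Weierstrass points give in this way the
six odd quadratic refinements of the intersection form (cf.\
\cite{acampo}).

Fix an odd quadratic refinement $q_0$ on $\Lambda/2\Lambda$, with stabilizer
$G'\subset G$. Let $\tilde E$ be the space of pairs $(S,\mu)$, where
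$\mu\colon H_1(C_S;\Z)\to\Lambda$ is a symplectic isomorphism taking the
form of $\infty$ to $q_0$. Then $\tilde E\to E$ is a covering with group
$G'$, and the Jacobian gives a $G'$-equivariant map
$\pi\colon\tilde E\to X$.

\begin{lemma}\label{bundle}
The map $\pi$ is a principal circle bundle over $Y$. It induces an
isomorphism $\HH_3(\tilde E)\to\HH_3(Y)$.
\end{lemma}

\begin{proof}
The isomorphisms $(x,y)\mapsto(e^{i\theta}x,e^{5i\theta/2}y)$ define an
action of $\R/4\pi\Z$ on $\tilde E$ that preserves the fibers of $\pi$. It
is free, because automorphisms of a curve of genus two act faithfully on
homology.

A principally polarized abelian surface is a Jacobian exactly when it is
not a polarized product \cite[Corollary 11.8.2]{bl}, so the image of $\pi$
is $Y$. In genus two, every isomorphism of polarized Jacobians comes from an
isomorphism of curves \cite[Theorem 12.1]{milne}. So two points in one
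fiber are related by an isomorphism of curves respecting the markings
$\mu$. It respects $q_0$, hence fixes $\infty$, and hence is a rotation.
The induced map from the quotient of $\tilde E$ by the circle to $Y$ is
thus a continuous bijection of $6$-manifolds, and so a homeomorphism.

The last assertion follows from Proposition \ref{Q} and the Gysin sequence
$\HH_2(Y)\to\HH_3(\tilde E)\to\HH_3(Y)\to\HH_1(Y)$.
\end{proof}

Let $E_3\subset E$ be the open $3$-cell of real configurations
$s_1<\dots<s_5$; it is a closed subset of $E$. The preimages in $C_S$ of the
intervals $[s_i,s_{i+1}]$ are circles, which we orient continuously so
that consecutive intersection numbers are $1$. Applying $\mu$ gives a chain.
In this way the lifts of $E_3$ to $\tilde E$ correspond to the chains $c$
with $q_0(c_1)=\dots=q_0(c_4)=1$. Write $e(c)$ for the lift corresponding
to $c$.

\begin{lemma}\label{real}
The map $\pi$ takes $e(c)$ homeomorphically onto $\Sigma(c)$.
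\end{lemma}

\begin{proof}
The antiholomorphic involution $(x,y)\mapsto(\bar x,\bar y)$ fixes $c_1,c_3$
and negates $c_2,c_4$. It anticommutes with $J$, so
$\pi(e(c))\subset X_c\cap Y$.

The map $\pi$ is injective on $e(c)$. Indeed, a rotation taking one real
configuration to another has $\theta\in\pi\Z$; odd multiples of $\pi$ reverse
the order of the chain, and $\theta=2\pi$ negates it. By invariance of
domain the image is open in $X_c$. It is closed in $Y$, because $e(c)$ is
closed in $\tilde E$ and $\pi$ is proper. Hence it is a component of
$X_c\cap Y$.

This component consists of the Jacobians of the marked curves with six
branch points on $\mathbb P^1(\R)$ whose six consecutive arcs lift to
$\pm c_1,\dots,\pm c_6$. Any of the six points can be moved to $\infty$ by
an element of $SL_2(\R)$, so the component is stable under $\rho$. By Lemma
\ref{conelemma} it is $\Sigma(c)$.
\end{proof}

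\subsection{}\label{theproof}
We can now prove the main result of this section.

\begin{proof}[Proof of Theorem \ref{th1}]
Following \cite{fn}, sort the points of $S$ into rows by imaginary part.
The configurations with $k$ rows of prescribed sizes form an open cell of
dimension $k+2$ in $E$, and the configurations with at most $k$ rows form
a closed set. Hence $\HH_*(\tilde E)$ is the homology of a complex $K_*$
that is free abelian on the lifted cells. It begins in degree $3$. By Lemma
\ref{bundle} we have an exact sequence
\begin{equation}\label{K}
K_4\longrightarrow K_3\longrightarrow Q\longrightarrow0 .
\end{equation}
By Lemmas \ref{conelemma} and \ref{real}, and since $G'$ is transitive on
the cells $e(c)$, we may orient $E_3$ so that every $e(c)$ maps to $h(c)$.
In particular $h$ is onto.

Define $\kappa\colon K_3\to F_1^\hex$ by $\kappa(e(c))=\{c\}$. This map is
onto. To see this, note that the quadratic form equal to $1$ on
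$c_1,\dots,c_4$ is odd and vanishes on $c_5$ and $c_6$. So the six rotations
of a hexagon give six different odd forms, one of which is $q_0$. It follows
from \eqref{K} that $\ker h$ is generated by the images under $\kappa$ of
the boundaries of $4$-cells.

A $4$-cell has two rows $A$ and $B$. Its coordinates are the real parts of
the five points and the distance between the rows, up to translation and
scaling. Its faces arise when that distance becomes zero. There is one face
for each shuffle of $A$ with $B$. Up to a common sign, the incidence number
is the sign of the shuffle, because the shuffle is the permutation that
puts the five real coordinates in increasing order.

Start from the face in which all of $A$ lies to the left of $B$. Every other
face is reached by repeatedly moving a point of $A$, in some position $i$,
past the point of $B$ in position $i+1$. Inside the $4$-cell this motion is
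a half-twist of the two points. It lifts to a Dehn twist in the $i$th
circle, and so changes the chain by move $i$ or by its inverse. Which of
the two occurs depends only on whether $A$ is the upper or the lower row.
We name the rows so that it is move $i$.

For $|A|=1$ and $|A|=2$ the shuffles are reached by the sequences
\eqref{words}. So $\kappa$ takes the boundaries of these cells, up to sign,
to left-hand sides of \eqref{five} and \eqref{ten}.

Rotation by the angle $\pi$ exchanges the cells with $|A|=k$ and those with
$|A|=5-k$. It does not change $\kappa$: an oriented $3$-cell and its rotation
give the same generator of $F_1^\hex$ up to sign, and they have the same
nonzero image in the torsion-free group $Q$. Hence the cells with $|A|=3,4$
give no further relations. This proves the first assertion.

For the second, tensoring two copies of \eqref{manin} shows that
\[
F_1^\pr\longrightarrow F_0\longrightarrow P\longrightarrow0
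\]
is exact, and that the kernel of the first map is generated by
\eqref{square}. Since $h$ is onto $Q$, we get exactness at $F_0$. If
$\alpha\in F_1$ and $\partial\alpha=0$, the hexagonal part of $\alpha$ lies
in $\ker h$. After subtracting elements \eqref{five} and \eqref{ten} we may
assume $\alpha\in F_1^\pr$, and then $\alpha$ is a combination of elements
\eqref{square}.
\end{proof}

\begin{corollary}\label{presentation}
Let $\Gamma\subset G$ be torsion-free of index $N$, and let $M$ be any
$\Gamma$-module. Then $H^3(\Gamma;M)$ is the homology of
\[
(F_2\otimes M)_\Gamma\longrightarrow(F_1\otimes M)_\Gamma\longrightarrow
(F_0\otimes M)_\Gamma .
\]
The last two terms are isomorphic to $M^{N/12}$ and $M^{N/32}$.
\end{corollary}

\begin{proof}
Up to sign, $G$ acts transitively on hexagon symbols, on prisms, and on
unimodular symbols. The stabilizers have orders $24$, $24$, and $32$. So
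$F_1$ and $F_0$ are free $\Z\Gamma$-modules of ranks $N/12$ and $N/32$. By
Theorem \ref{th1} the homology in question is $H_1(\Gamma;\St\otimes M)$,
which is $H^3(\Gamma;M)$ by Borel--Serre duality \cite[\S11.4]{bs}.
\end{proof}

If $M$ is a $\Q$-vector space, the same complex computes $H^3(\Gamma;M)$
for every $\Gamma$ of finite index, by passage to a torsion-free normal
subgroup.

\section{Reduction and Hecke operators}\label{reduction}
A Hecke operator does not preserve unimodular symbols. To compute it on
$H^4$ one needs preimages under $F_0\to\St$, and these are supplied by
\cite{gunnells}. To compute it on $H^3$ one also needs preimages under
$F_1\to F_0$. In this section we construct them. The construction is
elementary and does not use curves.

\subsection{}\label{slide}
Fix a nonzero linear form $\lambda\colon\Lambda\to\Z$, for instance the last
coordinate. The \emph{height} of a line $v$ is $|\lambda(v)|$. Fix a
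primitive vector $w$ with $\lambda(w)=R>0$, and call a line \emph{low} if
its height is less than $R$.

By an \emph{edge} we now mean an oriented Farey edge $[v,u]$ in a unimodular
plane contained in $w^\perp$. The family of divisors $z_{w,U}$, as $U$
varies, is the \emph{residue} of $z\in P$ at $w$. It can be written as a sum
of edges.

\begin{lemma}\label{slidelemma}
Let $[v,u]$ be an edge with $u$ low, and let $v'=v\pm w$. Then one can
write down a hexagon $c$, consisting of $w$, $v$, $v'$, and three low lines,
such that the residue of $h(c)$ at $w$ is $[v',u]-[v,u]$.
\end{lemma}

\begin{proof}
Changing the signs of the vectors $v$, $v'$, and $u$ if necessary, we may
assume $v'=v+w$ and $\langle v,u\rangle=1$. Choose $w'$ orthogonal to $v$
and $u$ with $\langle w,w'\rangle=1$. The open interval
\[
(-R,R)\cap(\lambda(u)-R,\lambda(u)+R)
\]
has length greater than $R$. So after adding a multiple of $w$ to $w'$, both
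$w'$ and $w'-u$ are low. Now $c=(w,w'-u,v,u)$ is a chain, with $c_5=-v'$ and
$c_6=-w'$, and
\[
\partial\{c\}=[w,w'-u|u,v']+[v,u|w',w]+[v',w'|w'-u,v].
\]
The residues of the three terms at $w$ are $[v',u]$, $-[v,u]$, and $0$.
\end{proof}

We refer to adding a multiple of this $h(c)$ as \emph{sliding} $[v,u]$ to
$[v',u]$.

\begin{theorem}\label{th2}
Given $\xi\in F_0$ with image zero in $\St$, the following procedure
terminates, and produces $\alpha\in F_1$ with $\partial\alpha=\xi$.
\end{theorem}

\begin{proof}
Let $z\in Q$ be the image of $\xi$. Say that a line $v$ \emph{occurs} in $z$
if some $z_{v,U}$ is nonzero. Only finitely many lines occur, and every line
in the support of some $z_{v,U}$ occurs. If $z\ne0$, then at least two lines
from each plane of some splitting occur, so the largest height $R$ of an
occurring line is positive. Choose an occurring $w$ with $\lambda(w)=R$. We
remove $w$ in two steps.

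\emph{Step 1: make the edges low.} In a unimodular plane, a line of positive
height has a Farey neighbor of smaller height, by division with remainder.
Also, either the plane has a unique line of height zero, or all its lines
have height zero. Hence any two low lines in the plane are joined by a path
of low lines, and a line of height $R$ has a low neighbor.

Use this to write the residue of $z$ at $w$ as a sum of edges $\pm[v,u]$, in
which $u$ is low and $v$ is either low or an occurring line of height $R$.
In the second case one of $v\pm w$ has height zero, and we slide $v$ to it.
The residue is now represented by a formal sum $\eta$ of edges with both
ends low.

\emph{Step 2: cancel the edges.} By Lemma \ref{residue}, the image of $\eta$
in $C_1(w^\perp/w)$ is a cycle. Write it as $\sum n_\tau\,\partial\tau$, a
sum over Farey triangles. If $\tau$ has vertices $\bar v$, $\bar u$, and
$\bar v+\bar u$, lift $\bar v$ and $\bar u$ to $w^\perp$ so that
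\[
0\le\lambda(v)<R,\qquad0\le\lambda(v+u)<R .
\]
Then $v$, $u$, and $v+u$ are all low, and they form a triangle $\tilde\tau$
in a unimodular plane.

The sum $\eta-\sum n_\tau\,\partial\tilde\tau$ represents the same residue as
$\eta$, and its image in $C_1(w^\perp/w)$ is zero. It is therefore a sum of
differences of low edges with equal images. Two low lifts of a primitive
vector of $w^\perp/w$ differ by $0$ or $\pm w$. So each difference is
cancelled by at most two slides through low edges. After these slides the
residue at $w$ is zero.

Every line in the hexagons that we used is either low or already occurred
in $z$. Hence no line of height greater than $R$ occurs in the new $z$, and
fewer lines of height $R$ do. After finitely many repetitions we reach
$z=0$.

We have now changed $\xi$ by known boundaries of hexagons into an element
$\xi'$ with image zero in $P$. For each plane $U$ involved, fix a base line
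and join every line to it by a continued fraction path. Let
$s\colon C_1(U)\to C_1(U)$ replace an edge $[a,b]$ by the path from $a$ to
$b$ through the base line. Then $s$ factors through $\St(U)$, and $1-s$ takes
values in cycles. So $(s\otimes s)\xi'=0$, and
\[
\xi'=((1-s)\otimes1)\,\xi'+(s\otimes(1-s))\,\xi'.
\]
Filling in the cycles by \eqref{manin} writes $\xi'$ as the boundary of a
sum of prisms.
\end{proof}

\subsection{}\label{hecke}
Let $\Gamma\subset G$ be torsion-free of finite index, and let
$g\in GSp_4(\Q)$ have positive multiplier. Put
$\Gamma_g=\Gamma\cap g^{-1}\Gamma g$. The modules $F_0$ and $F_1$ are free of
finite rank over $\Z\Gamma_g$. We define maps $\phi_i\colon F_i\to F_i$ on
bases, and extend them by the rule
\begin{equation}\label{twist}
\phi_i(\gamma x)=g\gamma g^{-1}\phi_i(x),\qquad\gamma\in\Gamma_g .
\end{equation}
\begin{enumerate}
\item If $x$ is a basis symbol of $F_0$, apply $g$ to its apartment. Let
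$\phi_0(x)$ be the sum of unimodular symbols that the algorithm of
\cite{gunnells} produces from the result.
\item If $x$ is a basis hexagon or prism, then $\phi_0(\partial x)$ has image
zero in $\St$. Let $\phi_1(x)$ be the preimage given by Theorem \ref{th2}.
\end{enumerate}
This is a finite computation, and it does not involve coefficients.

\begin{theorem}\label{th3}
Let $M$ be a module for the semigroup generated by $\Gamma$ and $g$. In the
presentation of Corollary \ref{presentation}, the Hecke operator attached to
$\Gamma g\Gamma$ acts on $H^3(\Gamma;M)$ by
\[
x\otimes m\longmapsto\sum_{\gamma\in\Gamma_g\backslash\Gamma}
\phi_1(\gamma x)\otimes g\gamma m .
\]
\end{theorem}

\begin{proof}
The isomorphism $H^3(\Gamma;M)\cong H_1(\Gamma;\St\otimes M)$ is Poincar\'e
duality on $\Gamma\backslash X$. It is compatible with finite coverings and
with the orientation-preserving map $g$. So the Hecke operator becomes
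transfer to $\Gamma_g$, followed by the map induced by $g$ on $\St\otimes M$,
followed by corestriction from $g\Gamma_gg^{-1}$ to $\Gamma$. By
construction, $\phi_0$ and $\phi_1$ are the first terms of a map of free
resolutions that satisfies \eqref{twist} and covers $g\colon\St\to\St$. They
therefore compute the middle map, and the formula follows.
\end{proof}

\begin{remark}
The stabilizers in $G$ of the generators have orders $24$ and $32$. After
inverting $6$ we may average over them, and make the $\phi_i$ satisfy
\eqref{twist} for all $\gamma\in G\cap g^{-1}Gg$. Then a single computation
for $g$ serves for all levels and all coefficient modules, as Heilbronn
matrices do for $SL_2$.
\end{remark}

\section{Periods}\label{periods}
In this section $\Gamma\subset G$ is any subgroup of finite index. We
identify $X$ with the Siegel upper half-space, and choose a chain $c^0$
such that $\Sigma(c^0)$ is the cone \eqref{cone}. Cones are oriented as in
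Lemma \ref{conelemma}.

\subsection{}
Let $j\ge0$ and $k\ge3$. Let $S_{j,k}(\Gamma)$ be the space of cusp forms of
weight $\operatorname{Sym}^j\otimes\det^k$. We view $F(Z)$ as a homogeneous
polynomial of degree $j$ in a row vector $\zeta$, and put
\[
(F|\gamma)(Z)(\zeta)=\det(CZ+D)^{-k}F(\gamma Z)\bigl(\zeta(CZ+D)^{-1}\bigr),
\]
where $(C\ D)$ is the lower half of $\gamma$.

Let $W=(W_1\ W_2)$ range over the $2\times4$ matrices with $W_1W_2^t$
symmetric, and define
\[
\omega_F=F(Z)\bigl((1,0)(W_1Z+W_2)\bigr)\det(W_1Z+W_2)^{k-3}\,
dz_{11}\wedge dz_{12}\wedge dz_{22}.
\]
This is a holomorphic $3$-form with values in polynomials in $W$. The group
$Sp_4$ acts on these by right translation, and
$\gamma^*\omega_F=\gamma\cdot\omega_{F|\gamma}$. By the Borel--Weil theorem
the values lie in the irreducible representation $V$ of highest weight
$(j+k-3,k-3)$, which is defined over $\Q$.

A cusp form is fast decreasing on Siegel sets. The cone $\Sigma(c)$ lies
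within bounded distance of three flats, each covered by finitely many Siegel
sets. So $\omega_F$ decays along $\Sigma(c)$ faster than any exponential of
the distance, and we may define the \emph{period polynomial}
\[
r_F(c)=\int_{\Sigma(c)}\omega_F\in V .
\]

For the same reason the integral
\[
\int_0^\infty\!\!\int_0^\infty\!\!\int_0^\infty
F\left(i\begin{pmatrix}t_1+t_3&t_3\\ t_3&t_2+t_3\end{pmatrix}\right)
\prod_{\nu=1}^3t_\nu^{s_\nu-1}\,dt_\nu
\]
converges when all $\operatorname{Re}s_\nu>0$. For large
$\operatorname{Re}s_\nu$ it equals
$L(F;s_1,s_2,s_3)\prod_\nu(2\pi)^{-s_\nu}\Gamma(s_\nu)$, and so it continues
the series \eqref{dirichlet}. On $\Sigma$, the determinant
$\det(W_1Z+W_2)$ has degree at most one in each $t_\nu$ and total degree at
most two. Hence the coefficients of $r_F(c^0)$ are linear combinations of
the components of $L(F;s_1,s_2,s_3)$ at the integer points with
\begin{equation}\label{critical}
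1\le s_\nu\le j+k-2,\qquad s_1+s_2+s_3\le j+2k-3 .
\end{equation}
We call these points \emph{critical}.

\subsection{}
Let $\W$ be the space of $\Gamma$-equivariant homomorphisms $F_1^\hex\to V$
that vanish on the left-hand sides of \eqref{five} and \eqref{ten}. By
Theorem \ref{th1}, $\W=\Hom_\Gamma(Q,V)$. Let $\W^0$ be the image of
$\Hom_\Gamma(P,V)$ in $\W$. Its elements come from modular symbols for
subgroups of $SL_2(\Z)\times SL_2(\Z)$. Both spaces are defined over $\Q$.

For $\Gamma=G$, evaluation at $c^0$ gives
\[
\W=\{r\in V\mid \rho r=-r,\ \ \iota r=r,\ \ R_5r=R_{10}r=0\},
\]
where $\iota\in G$ takes $c^0$ to $(c^0_4,-c^0_3,c^0_2,-c^0_1)$.

\begin{theorem}\label{th4}
For $F\in S_{j,k}(\Gamma)$ we have $r_F\in\W$. There is an isomorphism
\[
\W/\W^0\cong\ker\bigl(H^3_c(\Gamma\backslash X;V)\to
H^3_c(\Gamma\backslash D;V)\bigr),
\]
defined over $\Q$, that takes $r_F$ to the class of $\omega_F$. The map
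\[
S_{j,k}(\Gamma)\oplus\overline{S_{j,k}(\Gamma)}\longrightarrow\W/\W^0,
\qquad(F,\overline{F'})\longmapsto r_F+\overline{r_{F'}},
\]
is injective.
\end{theorem}

\begin{proof}
By passing to a normal subgroup and taking invariants, we may assume that
$\Gamma$ is torsion-free. The quotients $\Gamma\backslash D$ and
$\Gamma\backslash Y$ are smooth quasi-projective varieties, hence interiors
of compact manifolds with boundary. So in each case $\HH_*$ is the homology
of a finite free complex of $\Z\Gamma$-modules, and applying
$\Hom_\Gamma(-,V)$ to that complex gives cohomology with compact supports.
In the lowest nonzero degrees, Proposition \ref{Q} gives
\[
H^2_c(\Gamma\backslash D;V)=\Hom_\Gamma(P,V),\qquad
H^3_c(\Gamma\backslash Y;V)=\Hom_\Gamma(Q,V)=\W .
\]
The isomorphism now follows from the exact sequence
\[
H^2_c(\Gamma\backslash D;V)\to H^3_c(\Gamma\backslash Y;V)\to
H^3_c(\Gamma\backslash X;V)\to H^3_c(\Gamma\backslash D;V).
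\]

On an arithmetic quotient, the inclusion of compactly supported forms into
fast decreasing forms is an isomorphism on cohomology \cite[\S5]{borel}.
Applying this to $\Gamma\backslash X$ and $\Gamma\backslash D$, we may compute
$H^*_c(\Gamma\backslash Y;V)$ with the mapping cone of restriction of fast
decreasing forms. A holomorphic $3$-form vanishes on the complex surface $D$,
so $(\omega_F,0)$ is a cocycle in this cone. By Stokes' theorem, which
applies because of the decay noted above, integration over
$(\Sigma(c),\partial\Sigma(c))$ vanishes on coboundaries. It thus gives the
pairing with the class $h(c)$ of $\Sigma(c)$. Therefore the class of
$(\omega_F,0)$ in $\W$ is $r_F$, and its image in $H^3_c(\Gamma\backslash X;V)$
is the class of $\omega_F$.

It remains to prove injectivity, and here the argument is the usual one. Let
$\beta$ be a nondegenerate invariant bilinear form on $V$, defined over $\R$.
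The values of $\omega_F$ at $Z$ lie in an extreme eigenspace $V_Z$ for the
center of the stabilizer $U(2)$ of $Z$. The space $V_Z$ is irreducible under
$U(2)$, and $\beta(v,\bar v')$ is nondegenerate on it. By Schur's lemma this
form is a multiple of a definite Hermitian form, and by homogeneity the
multiple can be taken independent of $Z$. Hence
\[
\int_{\Gamma\backslash X}\beta(\omega_F\wedge\overline{\omega_F})\ne0
\qquad\text{if }F\ne0,
\]
while $\beta(\omega_F\wedge\omega_{F'})=0$ for reasons of type. If the class of
$\omega_F+\overline{\omega_{F'}}$ vanishes, pairing it with
$\overline{\omega_F}$ and with $\omega_{F'}$ gives $F=F'=0$.
\end{proof}

\begin{corollary}\label{determined}
If $F\in S_{j,k}(\Gamma)$ and $L(F|\gamma;s_1,s_2,s_3)=0$ for all
$\gamma\in\Gamma\backslash G$ and all critical points \eqref{critical}, then
$F=0$.
\end{corollary}

\begin{proof}
We have $r_F(\gamma c^0)=\gamma\cdot r_{F|\gamma}(c^0)=0$ for all $\gamma\in G$,
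so $r_F=0$.
\end{proof}

Finally we obtain an analogue of Manin's theorem on the rationality of
periods \cite{manin2}.

\begin{corollary}\label{rational}
Let $F\in S_{j,k}(\Gamma)$ be an eigenform for a family of Hecke operators,
with eigenvalues in a number field $K$. Let $d$ be the dimension of the
corresponding eigenspace in $H^3_c(\Gamma\backslash X;V)$. Then there are
$\Omega_1,\dots,\Omega_d\in\C$ and $K$-rational $r_1,\dots,r_d\in\W$ such that
\[
r_F\equiv\Omega_1r_1+\dots+\Omega_dr_d\pmod{\W^0}.
\]
\end{corollary}

\begin{proof}
By Theorem \ref{th4}, the intersection of the eigenspace with $\W/\W^0$
contains the image of $r_F$. It is defined over $K$ and has dimension at
most $d$.
\end{proof}

\end{document}
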